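# Semiparametric efficiency for direct effects under network interference on sparse and dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In experiments on networks, the treatments received by a unit's neighbors add a term to the variance of standard estimators of the direct effect. Li and Wager (2022) derived this term in a graphon model and asked whether an efficiency theory is possible there. We answer this question for bounded graphons of any rank, with degrees growing faster than $\log n$. The answer depends on an overlap function $a$, the share of the variance of a unit's exposure that is not common to units of the same latent type. On sparse graphs $a=1$, and the bound equals that of an experiment with no interference and observed latent types. The interference term, which the best existing regression adjustments leave untouched, can therefore be removed entirely. On dense graphs the optimal limit law is a normal variance mixture, whose variance is the classical bound with both treatment probabilities multiplied by $a$. Regular estimators exist if and only if this variance is finite. When $a$ is bounded below, one augmented inverse probability weighting estimator attains the bound in both regimes and gives asymptotically exact confidence intervals.

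## 1 Introduction

In vaccine trials, field experiments and tests on digital platforms, the outcome of a unit often depends on the treatments of its neighbors in a network. A basic target in such studies is the *direct effect*, the average effect of switching a unit's own treatment while the rest of the experiment runs as designed.

Interference does not prevent root-$n$ estimation of this target, but it affects precision. In the random graph model of Li and Wager (2022), the fractions of treated neighbors fluctuate together, and this adds a term to the variance of the Horvitz–Thompson and Hájek estimators. Fan, Leng and Wu (2025) find the best nonparametric regression adjustment in the same model. The extra term survives every adjustment in their class, and they call it an "irreducible component".

Whether any estimator must pay this price is unknown. Li and Wager close their paper by asking "whether any tractable results on efficiency are available" for the direct effect. Inference is also incomplete. Their intervals rest on upper bounds for the variance, and the consistent variance estimator of Fan, Leng and Wu requires a sparse graph of finite rank.

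We approach the question through an idea that Testa, Xu, Lei and Roeder (2025) developed for semi-supervised learning. When informative observations are scarce, precision is governed by the mean of an inverse overlap. Optimality can then be proved by a convolution theorem for triangular arrays, with local alternatives scaled to the effective sample size.

On a graph of density $\rho_n$, the scarce resource is variation in exposure. The effective sample size for the response to exposure is of order $1/\rho_n$. It diverges on sparse graphs and stays bounded on dense ones. Following this through, we find that the optimal limit law has variance

$$
V^\star=\operatorname{Var}\{\mu_1(U)-\mu_0(U)\}+\mathbb E\left[\frac{\sigma_1^2(U)}{\pi\,a(U)}+\frac{\sigma_0^2(U)}{(1-\pi)\,a(U)}\right].\tag{1}
$$

Here $U$ is the latent type, $\pi$ is the treatment probability, $\mu_w$ and $\sigma_w^2$ are the conditional mean and variance in arm $w$, and $a$ is the *exposure overlap* defined in (2).

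### 1.1 Related work

**Direct effects on networks.** Sävje, Aronow and Hudgens (2021) prove consistency of standard estimators under unknown interference, and Hu, Li and Wager (2022) discuss the estimand. Our closest predecessors are Li and Wager (2022) and Fan, Leng and Wu (2025). More recently, Park and Wager (2026) study convergent graph sequences, and Yu, Zhao and Liu (2026) develop cross-fitted adjusted estimators. Chin (2019) uses exposures as regressors to estimate a global effect. Hayes and Levin (2024) show that exposures become collinear with the intercept as degrees grow.

**Optimality under interference.** Semiparametric theory is available for independent clusters (Park and Kang, 2022) and for networks with observed confounders and restricted degrees (van der Laan, 2014; Ogburn et al., 2024). Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) study design-based minimax risk. To our knowledge, none of these gives an efficiency bound in the graphon model.

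**Limited overlap.** Without interference, the efficiency bound is due to Hahn (1998), and Khan and Tamer (2010) study the case where it is infinite. Zhang, Chakrabortty and Bradic (2023) introduced the effective sample size that Testa et al. (2025) connect to efficiency. The experiments of Testa et al. are locally asymptotically normal. Ours can be mixed normal in the sense of Jeganathan (1982).

**Learning from the graph.** Removing leading principal components from the exposure is the idea behind Li and Wager's PC balancing. We combine it with the spectral thresholding of Chatterjee (2015). Comparing units with similar link profiles follows Auerbach (2022).

### 1.2 Our contributions

- **Efficiency bound.** We prove a convolution theorem and a local asymptotic minimax theorem for the direct effect. Both remain valid if the latent types and the graphon are revealed.
- **Efficient estimation and exact inference.** We construct an augmented inverse probability weighting (AIPW) estimator that attains the bound. It needs no smoothness or rank condition on the graphon, and the sample variance of its summands gives asymptotically exact intervals.
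- **Two sharp thresholds.** The no-interference bound is attainable if and only if the graph is sparse. Regular estimation is possible if and only if $V^\star<\infty$.

| Scholarship | Dense graphs | Exact intervals | Optimality |
|---|---|---|---|
| Li and Wager (2022) | ✓ | ✗ | ✗ |
| Fan, Leng and Wu (2025) | ✓ | sparse, finite rank | among regression adjustments |
| This paper | ✓ | sparse or dense, any rank | among all estimators |

*Table 1: Results on the direct effect in the graphon model.*

### 1.3 Organization

Section 2 introduces the model and the overlap function. Section 3 treats known types, then unknown types, and then efficiency. Section 4 gives examples and Section 5 concludes. All proofs are in the Supplementary Material.

## 2 Problem setup

We observe the adjacency matrix $A$ of a simple undirected graph on $n$ units, together with covariates $X_i\in\mathbb R^p$ (possibly absent), treatments $W_i$ and outcomes $Y_i$. The $W_i$ are i.i.d. Bernoulli$(\pi)$ with known $\pi\in(0,1)$, drawn independently of the graph and of the units' characteristics. Let $N_i$ be the degree of unit $i$ and $S_i$ the fraction of its neighbors that are treated, with $S_i=\pi$ if $N_i=0$.

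**Assumption 2.1 (Graphon interference).**

**a. Anonymous interference.** $Y_i=f_i(W_i,S_i)$. The pairs $(U_i,f_i)$ are i.i.d., the latent type $U_i$ has law $\nu$ on a standard Borel space, and $X_i=X(U_i)$.

**b. Random graph.** Given all the pairs, the $A_{ij}$, $i<j$, are independent Bernoulli variables with means $P_{ij}=\rho_nG(U_i,U_j)$. The kernel $G$ is symmetric and bounded, $0\le\rho_nG\le1$, and $g(u)=\int G(u,u')\,d\nu(u')$ is bounded away from zero.

**c. Density.** $\rho_n\to\rho\in[0,1]$, and $D=n\rho_n$ satisfies $D/\log n\to\infty$.

**d. Smoothness.** $f_i(w,\cdot)$ and its first three derivatives are bounded by a constant $L$.

We call the graph *sparse* if $\rho=0$ and *dense* otherwise. None of $\nu$, $G$, $\rho_n$ and $L$ is known.

**Remark 2.2.** This is the model of Li and Wager with covariates added. Like Fan, Leng and Wu, we take $G$ bounded, whereas Li and Wager allow square-integrable kernels. Our degree condition is weaker than in either paper.

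**Remark 2.3 (Types).** Write $G=\sum_k\lambda_k\psi_k\otimes\psi_k$ in $L^2(\nu\otimes\nu)$, with $\lambda_k\neq0$ and orthonormal $\psi_k$. Each $\psi_k(u)=\lambda_k^{-1}\langle G(u,\cdot),\psi_k\rangle$ is bounded and depends on $u$ only through the link profile $G(u,\cdot)$. Hence we may replace $U_i$ by $(G(U_i,\cdot),X_i)$ without changing the experiment, and we do so throughout. After a null set of types is discarded,

$$
d(u,u')=\|G(u,\cdot)-G(u',\cdot)\|_{L^2(\nu)}+\min\{1,\|X(u)-X(u')\|\}
$$

is a separable metric that generates the $\sigma$-field on types.

Our target is the direct effect

$$
\tau_n=\mathbb E[f_1(1,S_1)-f_1(0,S_1)].
$$

Its limit is $\tau=\mathbb E[f_1(1,\pi)-f_1(0,\pi)]$, and a Taylor expansion gives $\tau_n-\tau=O(1/D)$. All our results therefore apply to $\tau$ when $\sqrt n\rho_n\to\infty$, the condition used for this purpose in both earlier papers.

Let $m(u,w,s)=\mathbb E[f_1(w,s)\mid U_1=u]$, and set

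$$
\mu_w(u)=m(u,w,\pi),\qquad\beta_w(u)=\partial_sm(u,w,\pi),\qquad\sigma_w^2(u)=\operatorname{Var}\{f_1(w,\pi)\mid U_1=u\}.
$$

Write $\phi=\mu_1-\mu_0-\tau$, $\sigma_\phi^2=\int\phi^2d\nu$ and $\sigma^2=\sigma_1^2/\pi+\sigma_0^2/(1-\pi)$. We assume throughout that $\sigma^2>0$ almost everywhere. With observed types and no interference, Hahn's bound would be

$$
V_0=\sigma_\phi^2+\int\sigma^2d\nu.
$$

Define the *exposure overlap* and the *shared exposure process* by

$$
a(u)=1-\rho\,\frac{\int G(u,u')^2d\nu(u')}{g(u)},\qquad
\zeta(u)=\sqrt{\frac{\rho}{g(u)}}\sum_k\lambda_k\psi_k(u)\Gamma_k,\tag{2}
$$

where the $\Gamma_k$ are independent standard normal variables. Then $a\in[0,1]$, and $\zeta(u)\sim\mathcal N(0,1-a(u))$ for almost every $u$. Our bound is the random variance

$$
\mathcal V=V_0+\int\frac{\sigma^2\zeta^2}{a}\,d\nu\in[V_0,\infty],\tag{3}
$$

and $\mathbb E\mathcal V$ is the quantity $V^\star$ in (1). On sparse graphs $a=1$, $\zeta=0$ and $\mathcal V=V_0$.

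### 2.1 Notation

Let $\pi_1=\pi$, $\pi_0=1-\pi$, $v=\pi_0\pi_1$, $Z_i=W_i-\pi$, $\Delta_i=S_i-\pi$ and $N_{\max}=\max_iN_i$. Set $P_{ii}=0$. For a matrix $M$, we write $M_i$ for its $i$th row, $\|M\|$ for its operator norm and $\|M\|_F$ for its Frobenius norm. Vector norms are Euclidean, $\leadsto$ denotes weak convergence, and $c,C$ are positive constants that do not depend on $n$. The variable $\Gamma$ is standard normal and independent of $\zeta$.

For a pair $r=(r_0,r_1)$, put $r^-=r_1-r_0$ and $r^+=r_1/\pi_1+r_0/\pi_0$. Checking the two values of $W_i$ gives

$$
Z_ir_{W_i}/v=r^-+Z_ir^+.\tag{4}
$$

## 3 Learning under interference

### 3.1 Known types and link probabilities

We first explain the construction when $P$ and the regression functions are known. The centered number of treated neighbors, $(AZ)_i$, splits into a shared part and an idiosyncratic part. After standardization, these are

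$$
\zeta_i=\frac{(PZ)_i}{\sqrt{vDg(U_i)}},\qquad e_i=\frac{((A-P)Z)_i}{\sqrt{vDg(U_i)}}.
$$

Among units of type $u$, the $e_i$ average to zero and have variance close to $a(u)$. The $\zeta_i$ do not average out, and they cause the variance inflation.

We use the first kind of variation to cancel the second. For a trimming level $\kappa\in(0,1]$, let $a_\kappa=\max(a,\kappa)$ and $\varepsilon_i=f_i(W_i,\pi)-\mu_{W_i}(U_i)$, and define

$$
\gamma_i=1-\frac{\zeta_ie_i}{a_\kappa(U_i)},\qquad\varphi_i=\phi(U_i)+\frac{Z_i}{v}\gamma_i\varepsilon_i.\tag{5}
$$

When $a\ge\kappa$, the weights $\gamma_i$ average to one within each type, while the weighted exposures $\gamma_i(\zeta_i+e_i)$ average to zero.

**Theorem 3.1 (Limit law, known types).** Under Assumption 2.1, if $a\ge\kappa$, then $n^{-1/2}\sum_i\varphi_i\leadsto\sqrt{\mathcal V}\,\Gamma$.

**Remark 3.2 (Effective sample size).** If $\phi=0$ and $\sigma^2$ is constant, then $V^\star/n=\sigma^2/(n\bar a)$, where $\bar a^{-1}=\mathbb E[1/a(U)]$. This is the effective sample size of Testa et al., with exposure overlap in place of the labeling probability.

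### 3.2 Unknown types and link probabilities

The feasible estimator has three steps. It may be defined arbitrarily if some unit is isolated, an event whose probability vanishes.

*Link probabilities.* Let $\Pi$ project onto the eigenvectors of $A$ whose eigenvalues exceed $8\sqrt{N_{\max}}$ in absolute value. Let $\hat P$ be $A\Pi$ with its diagonal set to zero, and let $B=A-\hat P$.

*Weights.* Put $\tilde a_i=1-\langle A_i,\hat P_i\rangle/N_i$, $\hat a_i=\max(\tilde a_i,\kappa)$ and $\theta_i=\langle\hat P_i,B_i\rangle$. Define

$$
\hat\gamma_i=1-\frac{(\hat PZ)_i(BZ)_i-v\theta_i}{vN_i\hat a_i}.
$$

*Regression functions.* Let $K=\lceil N_{\max}^{1/3}\rceil$. Assign each unit to the nearest of the units $1,\dots,K$, breaking ties by index, in the distance

$$
\hat d(i,j)=\frac{\sqrt n}{N_{\max}}\|\hat P_i-\hat P_j\|+\min\{1,\|X_i-X_j\|\}.
$$

Let $\hat\mu_{w,i}$ be the average of $\mathbf 1\{W_j=w\}Y_j/\pi_w$ over the cell containing $i$.

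The estimator and its variance estimate are

$$
\hat\tau=\frac1n\sum_i\hat Y_i,\qquad\hat V=\frac1n\sum_i(\hat Y_i-\hat\tau)^2,\qquad
\hat Y_i=\hat\mu_{1,i}-\hat\mu_{0,i}+\frac{Z_i}{v}\hat\gamma_i(Y_i-\hat\mu_{W_i,i}).
$$

**Theorem 3.3 (Limit law and inference, unknown types).** Under Assumption 2.1, if $a\ge\kappa$, then

$$
\sqrt n(\hat\tau-\tau_n)=n^{-1/2}\sum_i\varphi_i+o_P(1),\qquad
\big(\sqrt n(\hat\tau-\tau_n),\hat V\big)\leadsto\big(\sqrt{\mathcal V}\,\Gamma,\mathcal V\big).
$$

In particular, $\sqrt{n/\hat V}\,(\hat\tau-\tau_n)\leadsto\mathcal N(0,1)$. On sparse graphs, $\sqrt n(\hat\tau-\tau_n)\leadsto\mathcal N(0,V_0)$ for every $\kappa\in(0,1]$.

**Remark 3.4 (Comparison).** Let $Q(u)=\int G(u,u')\beta^-(u')g(u')^{-1}d\nu(u')$. Conditioning on the type rewrites Li and Wager's variance for the Hájek estimator as

$$
V_0+v\int\Big(\mu^+-\textstyle\int\mu^+d\nu+Q\Big)^2d\nu.\tag{6}
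$$

When responses and covariates are independent of the link profile, the optimal variance in Theorem 5 of Fan, Leng and Wu is $V_0+v\int Q^2d\nu$. On sparse graphs, $\hat\tau$ removes both excess terms. The gain in relative efficiency can be arbitrarily large.

### 3.3 Semiparametric efficiency

We can always write $f_i(w,s)=F(U_i,w,s,\xi_i)$, where $F$ is measurable and obeys the bounds in Assumption 2.1d, and $\xi_i$ is uniform on $[0,1]^q$ and independent of $U_i$.

**Assumption 3.5 (Efficiency).** Either $\rho=0$, or $F$ can be chosen with continuous, uniformly bounded derivatives up to order three in $(s,\xi)$.

**Remark 3.6.** Nothing is added on sparse graphs. On dense graphs the assumption covers smooth random-coefficient models. It excludes degenerate cases. For example, if $f_i(w,\pi)$ is integer valued, rounding $Y_i$ removes the interference.

Let $\mathcal H$ consist of the directions $h=(t,\ell,b)$, where $t\in\mathbb R$ and $\ell,b$ are bounded measurable functions of the type. When $\rho=0$ we only need $b=0$, and we restrict $\mathcal H$ accordingly. Fix a smooth function $\chi$ that has bounded derivatives, equals the identity near zero and satisfies $|\chi|\le1/(8L)$. Put

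$$
\eta_{n,h}(u,w,s)=\chi\left(\frac{w-\pi}{v}\left\{\frac{\ell(u)}{\sqrt n}+b(u)\sqrt{\frac{\rho_ng(u)}{v}}\,(s-\pi)\right\}\right).
$$

Under the local alternative $\mathbb P_{n,h}$, types have density $1+\chi(t/\sqrt n)\phi$ with respect to $\nu$. The response of type $u$ at $(w,s)$ is $F(u,w,s,\tilde\xi)$, where $\tilde\xi$ has density

$$
1+\eta_{n,h}(u,w,s)\{F(u,w,\pi,\cdot)-\mu_w(u)\}.\tag{7}
$$

Lemma B.6 shows that these responses can be realized by functions of $s$ with three bounded derivatives, so the alternatives stay in the model. Levels move by order $n^{-1/2}$ and slopes by order $\sqrt{\rho_n}$, matching their effective sample sizes.

Let $\tau_{n,h}$ be the direct effect under $\mathbb P_{n,h}$. An estimator $\tilde\tau_n$ is *regular* if $\sqrt n(\tilde\tau_n-\tau_{n,h})$ has the same weak limit on $\mathbb R$ under $\mathbb P_{n,h}$ for every $h\in\mathcal H$.

**Theorem 3.7 (Convolution).** Let Assumptions 2.1 and 3.5 hold. Let $\tilde\tau_n$ be any estimator, possibly depending on $U_1,\dots,U_n$, $G$ and $\rho_n$.

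**a.** If $\tilde\tau_n$ is regular, then $V^\star<\infty$, and its limit has the law of $\sqrt{\mathcal V}\,\Gamma+M$ for some random variable $M$, with $\Gamma$ independent of $(\mathcal V,M)$.

**b.** For every bounded, continuous, nondecreasing loss $\mathcal W:[0,\infty]\to[0,\infty)$,

$$
\sup_{I\subset\mathcal H\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in I}\ \mathbb E_{n,h}\mathcal W\big(\sqrt n|\tilde\tau_n-\tau_{n,h}|\big)\ \ge\ \mathbb E\,\mathcal W\big(\sqrt{\mathcal V}\,|\Gamma|\big).
$$

**Corollary 3.8.** Under the same assumptions, the following hold.

**a.** If $a\ge\kappa$, then $\hat\tau$ is regular with limit $\sqrt{\mathcal V}\,\Gamma$. It therefore attains both bounds in Theorem 3.7.

**b.** If $V^\star<\infty$, the same conclusion holds for some sequence $\kappa_n\downarrow0$, which may depend on the underlying law. Thus a regular estimator exists if and only if $V^\star<\infty$.

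**c.** If $\rho>0$ and $\delta>0$, no estimator satisfies $\sqrt n(\tilde\tau_n-\tau_{n,h})\leadsto\mathcal N(0,V_0)$ under $\mathbb P_{n,h}$ for all $h$ with $|t|,|\ell|,|b|\le\delta$.

**Remark 3.9 (Standard estimators on dense graphs).** Let $\rho_n\equiv\rho>0$ and $h=(0,0,b)$ with $b$ constant. The response law then does not depend on $n$. It has the original $\mu_w$ and $\sigma_w$, and $\beta^-$ increases by $b\sigma^2\sqrt{\rho g/v}$. So (6) diverges as $b\to\infty$, although each of these alternatives is contiguous to the original law by Lemma B.6.

It follows that the Hájek estimator is irregular on dense graphs, and that its asymptotic variance cannot be estimated consistently. Like a shrinkage estimator, it can have variance below $V^\star$ when slopes are small.

## 4 Examples

### 4.1 Erdős–Rényi graphs

Let $G=1$ and $\rho<1$, with no covariates. Then $a=1-\rho$ and

$$
\mathcal V=\sigma^2\Big(1+\frac{\rho}{1-\rho}\Gamma_1^2\Big),\qquad V^\star=\frac{\sigma^2}{1-\rho}.
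$$

The Hájek variance is $\sigma^2+v(\beta_1-\beta_0)^2$ at every density. For $\pi=1/2$, $\sigma_0=\sigma_1=1$ and $\beta_1-\beta_0=4$, it equals $8$. The efficient variance on a sparse graph is $4$.

### 4.2 Geometric graphs

Let $G$ take only the values zero and one, as when nearby units may be linked. Again $a=1-\rho$. If every possible link is present, so that $\rho=1$, exposure has no idiosyncratic part and no regular estimator exists under Assumption 3.5. If links are present with probability tending to $\rho<1$, the bound is $\sigma_\phi^2+(1-\rho)^{-1}\int\sigma^2d\nu$.

## 5 Conclusions

We have determined the efficiency bound for the direct effect in the bounded graphon model and constructed an estimator that attains it. On sparse graphs, neither interference nor the fact that types are latent has a first-order cost. On dense graphs, interference costs exactly the factor $1/a$ in (1).

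Several limitations remain. The results are asymptotic and local, and convergence may be slow for rough graphons. On dense graphs, the estimator and its intervals require a known lower bound on $a$. Without one, Corollary 3.8b shows that the bound is sharp but gives no data-driven trimming rule. Unbounded graphons, degrees of order $\log n$ or less, and non-anonymous interference are natural next cases.

# Supplementary Material

## A Proofs of main statements

The lemmas used here are proved in Section B. Let $\mathcal G$ be the $\sigma$-field generated by the types, the graph and the treatments. We write $\mathbb E_W$ for expectation over the treatments with types and graph fixed. For a function of the treatments, $\partial_j$ denotes its value at $W_j=1$ minus its value at $W_j=0$.

### A.1 Proof of Theorem 3.1

Apply Lemma B.5 with $t=1$ and $(\alpha_0,\dots,\alpha_3)=(1,0,0,-1/a_\kappa)$. For any $\kappa$, the limit is centered normal given $\zeta$, with variance

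$$
\mathcal V_\kappa=V_0+\int\sigma^2\zeta^2\,a/a_\kappa^2\,d\nu.
$$

This equals $\mathcal V$ when $a\ge\kappa$. ∎

### A.2 Proof of Theorem 3.3

We prove a more general expansion. For every fixed $\kappa\in(0,1]$,

$$
\sqrt n(\hat\tau-\tau_n)=n^{-1/2}\sum_i\varphi_i+\Xi_n+o_P(1),\qquad
\limsup_n\mathbb E[|\Xi_n|\wedge1]\le C_0\,\nu(a<\kappa)^{1/2},\tag{8}
$$

where $C_0$ does not depend on $\kappa$. Other constants may depend on $\kappa$.

By Lemma B.1, we may work on an event, determined by the types and the graph, on which

$$
cD\le N_i\le CD,\qquad\|B\|^2+\|A-P\|^2+\|\hat P_i\|^2+\|P_i\|^2\le CD,\qquad\|\hat P\|_F\le CD.
$$

A linear form $\langle y,Z\rangle$ is sub-Gaussian with scale $\|y\|$. Hölder's inequality therefore gives

$$
\mathbb E_W(\hat\gamma_i-1)^2\le\frac{C\|\hat P_i\|^2}{D}\le C,\qquad
\mathbb E_W\hat\gamma_i^2\Delta_i^2\le\frac CD,\qquad
\mathbb E_W\Delta_i^4\le\frac C{D^2}.\tag{9}
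$$

Neither $\hat\gamma_i$ nor $\Delta_i$ depends on $W_i$, because $A$, $\hat P$ and $B$ have zero diagonals.

**Expansion.** Let $R(u,w,s)=m(u,w,s)-\mu_w(u)-\beta_w(u)(s-\pi)$ and $R_i=R(U_i,W_i,S_i)$. For a pair of vectors $r=(r_0,r_1)$, define

$$
\mathcal L(r)=\sum_i\{Z_i\hat\gamma_ir_{W_i,i}/v-r_i^-\}.
$$

Identify $\mu_w$ with the vector $(\mu_w(U_i))_i$. Then $n(\hat\tau-\tau_n)-\sum_i\phi(U_i)$ equals

$$
\sum_i\frac{Z_i}v\hat\gamma_i\{Y_i-m(U_i,W_i,S_i)\}
+\mathcal L(\mu-\hat\mu)
+\sum_i\frac{Z_i}v\hat\gamma_i\beta_{W_i}(U_i)\Delta_i
+\Big\{\sum_i\frac{Z_i}v\hat\gamma_iR_i-n(\tau_n-\tau)\Big\}.
$$

*First term (noise).* We first show that

$$
\|\hat\gamma-\gamma\|^2=o_P(n).\tag{10}
$$

With $\delta=(\hat P-P)Z$, we have

$$
(\hat PZ)_i(BZ)_i-(PZ)_i((A-P)Z)_i=\delta_i\{(BZ)_i-(PZ)_i\}.
$$

The second moment of this difference under $\mathbb E_W$ is at most $CD\|\hat P_i-P_i\|^2$. Comparing also the denominators of $\hat\gamma_i$ and $\gamma_i$ gives

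$$
\mathbb E_W(\hat\gamma_i-\gamma_i)^2\le C\left[\frac{\|\hat P_i-P_i\|^2}{D}+\frac{\theta_i^2}{N_i^2}+\{\tilde a_i-a(U_i)\}^2+\Big\{\frac{N_i}{Dg(U_i)}-1\Big\}^2\right].
$$

Summing over $i$ and using Lemma B.1 proves (10).

Given $\mathcal G$, the variables $Y_i-m(U_i,W_i,S_i)-\varepsilon_i$ are independent, centered and bounded by $2L|\Delta_i|$. By (9), their contribution to the first term is $O_P(\sqrt{n/D})$. The $\varepsilon_i$ are also independent, centered and bounded given $\mathcal G$. By (10), the first term is therefore $\sum_iZ_i\gamma_i\varepsilon_i/v+o_P(\sqrt n)$.

*Second term (regression).* Let $r$ depend only on the types and the graph. By (4),

$$
\mathcal L(r)=\sum_ir_i^-(\hat\gamma_i-1)+\sum_iZ_i\hat\gamma_ir_i^+.
$$

Up to sign, the first sum is the centered form in Lemma B.3 with $M=B$ and $p_i=r_i^-(\hat PZ)_i/(vN_i\hat a_i)$. The second sum is that form with $M=I$ and $p_i=\hat\gamma_ir_i^+$. Hence

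$$
\mathbb E_W\mathcal L(r)^2\le C\|r\|^2.\tag{11}
$$

Let $H$ be the orthogonal projection onto vectors that are constant on cells. By (11) and Lemma B.2, $\mathcal L(\mu-H\mu)=o_P(\sqrt n)$.

The pair $H\mu-\hat\mu$ lies in the space of cellwise constant pairs, whose dimension is at most $2K$. Summing (11) over an orthonormal basis shows that the squared norm of $\mathcal L$ on this space is $O_P(K)$. Moreover,

$$
\mathbf 1\{W_i=w\}Y_i/\pi_w-\mu_w(U_i)=\big[\mathbf 1\{W_i=w\}f_i(w,\pi)/\pi_w-\mu_w(U_i)\big]+O(|\Delta_i|).
$$

The bracketed variables are bounded, centered and independent given the types and the graph. Therefore

$$
\|\hat\mu-H\mu\|^2=O_P(K+n/D).\tag{12}
$$

Since $K\asymp D^{1/3}$, we obtain $\mathcal L(H\mu-\hat\mu)^2=O_P(K^2+Kn/D)=o_P(n)$.

*Third term (slope).* By (4), this term equals

$$
\sum_iy_i\hat\gamma_i(AZ)_i+\sum_iZ_i\hat\gamma_i\Delta_i\beta^+(U_i),\qquad y_i=\beta^-(U_i)/N_i=O(1/D).
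$$

The second sum is $O_P(\sqrt{n/D})$ by (9) and Lemma B.3 with $M=I$.

For the first sum, put $p_i=y_i(\hat PZ)_i(AZ)_i/(vN_i\hat a_i)$. Then $\mathbb E_W\|p\|^2\le Cn/D^2$, and Lemma B.3 with $M=B$ gives

$$
\begin{aligned}
\sum_iy_i\hat\gamma_i(AZ)_i
&=\sum_iy_i\Big(1+\frac{\theta_i}{N_i\hat a_i}\Big)(AZ)_i-(BZ)^\top p\\
&=\sum_iy_i\Big(1+\frac{\theta_i}{N_i\hat a_i}\Big)(AZ)_i-v\sum_{i,j}B_{ij}\partial_jp_i+O_P(\sqrt{n/D}).
\end{aligned}
$$

Direct calculation gives

$$
\partial_j\{(\hat PZ)_i(AZ)_i\}=\hat P_{ij}(AZ)_i+A_{ij}(\hat PZ)_i+\hat P_{ij}A_{ij}(1-2W_j).
$$

Since $\langle B_i,\hat P_i\rangle=\theta_i$ and $\langle B_i,A_i\rangle=N_i\tilde a_i$, it follows that

$$
v\sum_jB_{ij}\partial_jp_i=\frac{y_i}{N_i\hat a_i}\Big\{\theta_i(AZ)_i+N_i\tilde a_i(\hat PZ)_i+O(\|B_i\|\|\hat P_i\|)\Big\}.
$$

The error terms sum to at most $CD^{-3/2}\sqrt n\|\hat P\|_F\le C\sqrt{n/D}$. The terms containing $\theta_i$ cancel. Using $A=B+\hat P$, we are left with

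$$
\sum_iy_i\hat\gamma_i(AZ)_i=y^\top BZ+\sum_iy_i(1-\tilde a_i/\hat a_i)(\hat PZ)_i+O_P(\sqrt{n/D}).
$$

Here $\mathbb E_W(y^\top BZ)^2\le\|B\|^2\|y\|^2\le Cn/D$. Call the remaining sum $\sqrt n\,\Xi_n$. Since $1-\tilde a_i/\hat a_i=(1-\tilde a_i/\kappa)_+$ and $\|\hat P\|\le CD$, Lemma B.1d gives

$$
\mathbb E_W\Xi_n^2\le\frac{C_0^2}n\sum_i(1-\tilde a_i/\kappa)_+^2\le C_0^2\,\nu(a<\kappa)+o_P(1).
$$

*Fourth term (curvature).* We have $|R|\le L(s-\pi)^2$ and $|\partial_sR|\le L|s-\pi|$. By (9), $\|\hat\gamma-1\|^2=O_P(D)$ and $\sum_iR_i^2=O_P(n/D^2)$. Replacing $\hat\gamma_i$ by one therefore changes the term by $O_P(\sqrt{n/D})$.

Let $\mathcal R=\sum_iZ_iR_i/v$. Switching $W_j$ affects only unit $j$ and its neighbors, so

$$
|\partial_j\mathcal R|\le C\Delta_j^2+C\sum_iA_{ij}\frac{|\Delta_i|+1/N_i}{N_i}.
$$

Thus $\mathbb E_W(\partial_j\mathcal R)^2\le C/D$, and the Efron–Stein inequality gives $\mathcal R=\mathbb E_W\mathcal R+O_P(\sqrt{n/D})$. Finally, $\mathbb E_W\mathcal R=n\bar R_n$ in the notation of Lemma B.4. By that lemma, it equals $n(\tau_n-\tau)+O_P(\sqrt{n/D})$. This proves (8).

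**Variance estimation.** Now let $a\ge\kappa$, so that $\Xi_n=o_P(1)$. We have

$$
\hat Y_i-\hat\tau-\varphi_i=(\hat\mu-\mu)_i^--(\hat\tau-\tau)+\frac{Z_i}v(\hat\gamma_i-\gamma_i)(Y_i-\hat\mu_{W_i,i})+\frac{Z_i}v\gamma_i(Y_i-\hat\mu_{W_i,i}-\varepsilon_i).
$$

Lemma B.2 and (12) give $\|\hat\mu-\mu\|^2=o_P(n)$. With (8) and (10), this shows that the first three terms have vanishing empirical mean square.

In the last term, the factor $Y_i-\hat\mu_{W_i,i}-\varepsilon_i$ is bounded and has vanishing empirical mean square. Since $\mathbb E\gamma_i^4\le C$ by Lemma B.5, the Cauchy–Schwarz inequality handles this term too. Hence $\hat V=n^{-1}\sum_i\varphi_i^2+o_P(1)$.

Given $\mathcal G$, this average has variance $O_P(1/n)$ and mean

$$
\frac1n\sum_i\phi(U_i)^2+\frac1{nv^2}\sum_iZ_i^2\sigma_{W_i}^2(U_i)\gamma_i^2.
$$

Lemma B.5 now gives the joint limit. Studentization is valid because $\mathcal V\ge V_0>0$. ∎

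### A.3 Proof of Theorem 3.7

We use the classical Gaussian-prior argument (see van der Vaart, 1998, Chapters 8 and 9). We spell it out because the information here is random and may be singular. For $h=(t,\ell,b)$, let

$$
\dot\tau(h)=t\sigma_\phi^2+\int\sigma^2\ell\,d\nu,\qquad
J(h)=t^2\sigma_\phi^2+\int\sigma^2\{(\ell+b\zeta)^2+ab^2\}\,d\nu.\tag{13}
$$

By Lemma B.6, these are the derivative of the target and the limiting information in direction $h$.

**The bound as a supremum.** Almost surely,

$$
\sup_{h\in\mathcal H}\{2\dot\tau(h)-J(h)\}=\mathcal V.\tag{14}
$$

Indeed, $2t-t^2\le1$, and pointwise

$$
2\ell-(\ell+b\zeta)^2-ab^2=1-(\ell+b\zeta-1)^2-2b\zeta-ab^2\le1+\zeta^2/a.
$$

For the reverse inequality, fix the realization of $\zeta$ and take

$$
t=1,\qquad b=-\frac{\zeta\,\mathbf 1\{|\zeta|\le k\}}{a+1/k},\qquad\ell=1-b\zeta.
$$

The pointwise expression is then at least $1+\zeta^2\mathbf 1\{|\zeta|\le k\}/(a+1/k)$. Monotone convergence as $k\to\infty$ proves (14).

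Let $h_1=(1,1,0)$ and $h_2=(1,0,0)$. Let $h_3,h_4,\dots$ list the directions $(0,\mathbf 1_E,0)$ and, if $\rho>0$, $(0,0,\mathbf 1_E)$, where $E$ runs over a countable algebra generating the $\sigma$-field on types. Repetitions are allowed.

For $\vartheta\in\mathbb R^k$ and $h=\sum_{j\le k}\vartheta_jh_j$, write $\dot\tau(h)=\dot\tau_k^\top\vartheta$ and $J(h)=\vartheta^\top J_k\vartheta$. Define

$$
\mathcal V^{(k)}=\dot\tau_k^\top(J_k+I/k)^{-1}\dot\tau_k=\sup_\vartheta\{2\dot\tau_k^\top\vartheta-\vartheta^\top J_k\vartheta-\|\vartheta\|^2/k\}.
$$

Every bounded measurable function is a bounded almost-everywhere limit of simple functions over the algebra, and $\zeta\in L^2(\nu)$ almost surely. By dominated convergence and (14), $\mathcal V^{(k)}\uparrow\mathcal V$.

**The limit experiment.** Fix $k$ and let $T_n=\sqrt n(\tilde\tau_n-\tau_n)$, viewed in the compact space $[-\infty,\infty]$. Consider $T_n$ together with the score vector and the information matrix from Lemma B.6. Every subsequence has a further subsequence along which this triple converges under $\mathbb P_{n,0}$. Call the limit $(T,\Lambda,J_k)$ and its law $\mathbb Q_0$.

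By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the limit under $\mathbb P_{n,h}$ is

$$
d\mathbb Q_\vartheta=\exp(\vartheta^\top\Lambda-\vartheta^\top J_k\vartheta/2)\,d\mathbb Q_0.
$$

Because $\Lambda\mid J_k\sim\mathcal N(0,J_k)$ under $\mathbb Q_0$, the law of $J_k$ is the same under every $\mathbb Q_\vartheta$.

Now draw $\vartheta\sim\mathcal N(0,kI)$, and then draw $(T,\Lambda,J_k)$ from $\mathbb Q_\vartheta$. The posterior of $\vartheta$ is normal with covariance $(J_k+I/k)^{-1}$. Hence

$$
T-\dot\tau_k^\top\vartheta=M_k+\sqrt{\mathcal V^{(k)}}\,\Gamma,\tag{15}
$$

where $M_k=T-\dot\tau_k^\top(J_k+I/k)^{-1}\Lambda$, and $\Gamma$ is standard normal and independent of $(M_k,\mathcal V^{(k)})$. Shifting a centered normal variable makes its absolute value stochastically larger. So the absolute value of (15) stochastically dominates $\sqrt{\mathcal V^{(k)}}|\Gamma|$.

**Part b.** Let $r^\star$ be the left side of the claimed inequality. Take a countable dense subset of $\mathbb R^k$. By a diagonal choice, there is a subsequence along which the risk at each of its points has limit superior at most $r^\star$. Form the limit experiment along a further subsequence.

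Then $\mathbb E_{\mathbb Q_\vartheta}\mathcal W(|T-\dot\tau_k^\top\vartheta|)\le r^\star$ on the dense set, and hence for all $\vartheta$ by Fatou's lemma. Averaging over the prior and using (15) gives $r^\star\ge\mathbb E\mathcal W(\sqrt{\mathcal V^{(k)}}|\Gamma|)$. Let $k\to\infty$.

**Part a.** For a regular estimator, the left side of (15) has its limit law for every $k$. Stochastic domination shows that $\mathcal V^{(k)}$ is tight, so $\mathcal V<\infty$ almost surely. Then $M_k$ is tight too. A subsequential weak limit of $(\mathcal V^{(k)},M_k)$ gives the representation.

Finally, choose $x$ such that $\mathcal E=\{\mathcal V\le x\}$ has probability at least $1/2$. A centered normal variable has at least a universal fraction $c$ of its second moment on any such event. Therefore

$$
x\ge\mathbb E[\mathcal V\mathbf 1_{\mathcal E}]\ge c\int\sigma^2\frac{1-a}{a}\,d\nu,
$$

and $V^\star<\infty$. ∎

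### A.4 Proof of Corollary 3.8

**Part a.** By Lemmas B.5 and B.6, $n^{-1/2}\sum_i\varphi_i$ converges jointly with the score and the information in direction $h$. Given $\zeta$, the first two limits are jointly centered normal, with variances $\mathcal V_\kappa$ and $J(h)$ and covariance

$$
\dot\tau(h)+\int\sigma^2b\zeta(1-a/a_\kappa)\,d\nu.\tag{16}
$$

If $a\ge\kappa$, the integral vanishes. By (8) and Le Cam's third lemma, $\sqrt n(\hat\tau-\tau_n)\leadsto\dot\tau(h)+\sqrt{\mathcal V}\,\Gamma$ under $\mathbb P_{n,h}$. Subtracting $\sqrt n(\tau_{n,h}-\tau_n)\to\dot\tau(h)$ proves regularity.

**Part b.** Since $\sigma^2>0$, finiteness of $V^\star$ implies $a>0$ almost everywhere. Let $T_{n,k}$ be $\sqrt n(\hat\tau-\tau_n)$ computed with $\kappa=1/k$.

For $k'\ge k$, Lemma B.5 applies to the difference of the two leading sums in (8). Its limiting conditional variance is at most $\int_{a<1/k}\sigma^2\zeta^2/a\,d\nu$. Therefore

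$$
\limsup_n\mathbb E\big[|T_{n,k}-T_{n,k'}|\wedge1\big]\le\Big(\int_{a<1/k}\frac{\sigma^2}a\,d\nu\Big)^{1/2}+2C_0\,\nu(a<1/k)^{1/2}.
$$

The right side vanishes as $k\to\infty$. Choose $k_n\uparrow\infty$ so slowly that these bounds hold, up to $o(1)$, simultaneously for all $k\le k'\le k_n$.

Then the difference between $T_{n,k_n}$ and the leading sum in (8) with $\kappa=1/k$ vanishes in probability as $n\to\infty$ and then $k\to\infty$. As $\kappa\to0$, we have $\mathcal V_\kappa\to\mathcal V$ and (16) tends to $\dot\tau(h)$, almost surely. So $T_{n,k_n}$, the score and the information have the same joint limit as in part a. The conclusion follows with $\kappa_n=1/k_n$. The converse is Theorem 3.7a.

**Part c.** Suppose such an estimator exists. Form the limit experiment for the two directions $(1,1,0)$ and $(0,0,1)$, with scores $\Lambda_1,\Lambda_2$. In the first direction, both the information and the derivative of the target equal $V_0$. Under $\mathbb Q_0$, both $T$ and $\Lambda_1$ are $\mathcal N(0,V_0)$, and

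$$
\mathbb E\big[T\exp(t\Lambda_1-t^2V_0/2)\big]=tV_0\qquad\text{for }|t|\le\delta.
$$

Differentiating at zero gives $\mathbb E[T\Lambda_1]=V_0$, so $T=\Lambda_1$ almost surely.

Now take $h=(0,0,\delta)$, for which $\dot\tau(h)=0$. Given the information matrix, $T$ is normal with mean $\delta\int\sigma^2\zeta\,d\nu$ and variance $V_0$. By Jensen's inequality,

$$
\operatorname{Var}\int\sigma^2\zeta\,d\nu=\rho\int\Big\{\int\frac{\sigma^2(u)G(u,u')}{\sqrt{g(u)}}d\nu(u)\Big\}^2d\nu(u')\ge\rho\Big(\int\sigma^2\sqrt g\,d\nu\Big)^2>0.
$$

Thus $T$ has variance greater than $V_0$, a contradiction. ∎

## B Additional theoretical results

Assumption 2.1 holds throughout this section. Let $G_r=\sum_{k\le r}\lambda_k\psi_k\otimes\psi_k$.

**Lemma B.1 (Graph recovery).**

**a.** $\max_i|N_i/\{Dg(U_i)\}-1|=o_P(1)$.

**b.** $\|B\|\le16\sqrt{N_{\max}}$ and $\|\hat P_i\|^2\le N_i$. With probability tending to one, $\|A-P\|\le4\sqrt{N_{\max}}$.

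**c.** $\|\hat P-P\|_F=o_P(D)$.

**d.** $\sum_i\{\tilde a_i-a(U_i)\}^2+\sum_i\theta_i^2/N_i^2=o_P(n)$.

*Proof.* Given $U_i$, each of $\sum_jA_{ij}$, $\sum_jP_{ij}$ and $\sum_jA_{ij}P_{ij}$ is a sum of i.i.d. variables in $[0,1]$ with total mean $O(D)$. By Bernstein's inequality and a union bound, their deviations from their means are uniformly $O_P(\sqrt{D\log n})=o_P(D)$. This proves part a. It also shows that, uniformly in $i$,

$$
\sum_jP_{ij}=\{1+o_P(1)\}N_i,\qquad\langle A_i,P_i\rangle/N_i=1-a(U_i)+o_P(1).\tag{17}
$$

Let $\tilde P=A\Pi$ and $\lambda=8\sqrt{N_{\max}}$. The rows of $\tilde P$ are projections of those of $A$, so $\|\hat P_i\|^2\le\|\tilde P_i\|^2\le N_i$. The matrix $B$ is $A-\tilde P$ with its diagonal removed, so $\|B\|\le2\lambda$.

We use the following bound of Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13). Let $M$ be a symmetric $n\times n$ matrix whose upper-triangular entries are independent, centered and bounded by one, and let $s^2=\max_i\sum_j\mathbb EM_{ij}^2$. Then $\mathbb P(\|M\|\ge3s+x)\le ne^{-x^2/C}$ for a universal $C$. Apply this to $A-P$ given the types, with $x$ a small multiple of $\sqrt D$. Together with (17), this proves part b.

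For part c, let $P^{(r)}_{ij}=\rho_nG_r(U_i,U_j)$ for all $i,j$. This matrix has rank at most $r$. Put $\omega=\|P-P^{(r)}\|_F^2$, so that

$$
\mathbb E\omega\le D^2\|G-G_r\|_{L^2}^2+C_rD^2/n.
$$

On the event $\|A-P\|\le\lambda/2$, the rank of $\tilde P$ is at most the number of singular values of $P$ above $\lambda/2$. That number is at most $r+4\omega/\lambda^2$. The matrix $\tilde P-P$ has operator norm at most $3\lambda/2$ and lies at squared Frobenius distance $\omega$ from $\tilde P-P^{(r)}$. By the Eckart–Young theorem,

$$
\|\tilde P-P\|_F^2\le\Big(2r+\frac{4\omega}{\lambda^2}\Big)\frac{9\lambda^2}4+\omega\le5r\lambda^2+10\omega.
$$

Letting $n\to\infty$ and then $r\to\infty$ gives $\|\tilde P-P\|_F=o_P(D)$. Removing the diagonal only reduces the error.

For part d, note that $|\langle A_i,\hat P_i-P_i\rangle|^2/N_i^2\le\|\hat P_i-P_i\|^2/N_i$. These terms sum to $o_P(D)$, which with (17) handles the first sum. Since $\tilde P(A-\tilde P)=0$ and $A_{ii}=0$, we have $\theta_i=\tilde P_{ii}^2\le N_i$. Hence

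$$
\sum_i\theta_i^2/N_i^2\le\sum_i\theta_i/N_i\le\|\tilde P-P\|_F^2/\min_iN_i=o_P(D).\qquad∎
$$

**Lemma B.2 (Cells).** Let $H$ be the projection onto cellwise constant vectors. For every bounded measurable $\alpha$, the vector $\boldsymbol\alpha=(\alpha(U_i))_i$ satisfies $\|\boldsymbol\alpha-H\boldsymbol\alpha\|^2=o_P(n)$.

*Proof.* Bounded Lipschitz functions are dense in $L^2(\nu)$ and $I-H$ is a contraction. We may therefore take $\alpha$ Lipschitz for $d$.

Put $\delta_i=\sqrt n\|\hat P_i-P_i\|/D+n^{-1/5}$. Lemma B.1 gives $n^{-1}\sum_i\delta_i^2=o_P(1)$. The $\delta_i$ are exchangeable, so $\delta_j=o_P(1)$ for each fixed $j$.

By Hoeffding's inequality, uniformly over pairs,

$$
n\|P_i-P_j\|^2/D^2=\|G(U_i,\cdot)-G(U_j,\cdot)\|_{L^2(\nu)}^2+O_P(\sqrt{\log n/n}).
$$

Hence, with probability tending to one, for all $i,j$,

$$
d(U_i,U_j)\le C\{\hat d(i,j)+\delta_i+\delta_j\},\qquad\hat d(i,j)\le C\{d(U_i,U_j)+\delta_i+\delta_j\}.
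$$

Let $t_i=\min\{1,\delta_i+\min_{j\le K}\hat d(i,j)\}$. For $i,j$ in the same cell, the first inequality gives $|\alpha(U_i)-\alpha(U_j)|\le C(t_i+t_j)$. Thus $\|\boldsymbol\alpha-H\boldsymbol\alpha\|^2\le C\sum_it_i^2$.

For fixed $k$, we have $K\ge k$ with probability tending to one. The second inequality then gives

$$
\frac1n\sum_it_i^2\le\frac Cn\sum_i\min\{1,\min_{j\le k}d(U_i,U_j)\}+o_P(1).
$$

The average on the right has expectation at most $\mathbb E\min\{1,\min_{j\le k}d(U_{k+1},U_j)\}$. By separability, this tends to zero as $k\to\infty$. ∎

The next lemma is a discrete form of the usual bound for Gaussian integration by parts.

**Lemma B.3 (Integration by parts).** Let $p_1,\dots,p_n$ be polynomials in $Z$ of degree at most three, and let $M$ be a fixed matrix. Then

$$
\mathbb E_W\Big\{(MZ)^\top p-v\sum_{i,j}M_{ij}\partial_jp_i\Big\}^2\le C\|M\|^2\,\mathbb E_W\|p\|^2.
$$

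*Proof.* Let $r=M^\top p$. Write $r_j=\bar r_j+Z_j\partial_jr_j$, where $\bar r_j$ is the average of $r_j$ over $W_j$. The two summands are orthogonal. Since $Z_j^2=v+(1-2\pi)Z_j$, the expression in braces equals $\sum_jZ_j\tilde r_j$, with $\tilde r_j=\bar r_j+(1-2\pi)\partial_jr_j$.

The polynomial $\tilde r_j$ does not involve $Z_j$, has degree at most three and satisfies $\mathbb E_W\tilde r_j^2\le C\mathbb E_Wr_j^2$. Expand the sum in the orthogonal basis $\prod_{k\in E}Z_k$, $E\subset\{1,\dots,n\}$. The $j$th summand involves only sets $E$ that contain $j$ and have at most four elements. Each coefficient thus receives at most four contributions. By Cauchy–Schwarz, the second moment is at most $4v\sum_j\mathbb E_W\tilde r_j^2\le C\,\mathbb E_W\|M^\top p\|^2$. ∎

**Lemma B.4 (Average curvature).** With $R$ as in Section A.2, let $\bar R(u,N)=\mathbb E[R(u,1,S)-R(u,0,S)]$ for $NS\sim\mathrm{Bin}(N,\pi)$, and let $\bar R(u,0)=0$. Then $\bar R_n=n^{-1}\sum_i\bar R(U_i,N_i)$ has mean $\tau_n-\tau$ and variance $O(1/(nD))$.

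*Proof.* The mean follows because $\mathbb E_W\Delta_i=0$. Also $|\bar R(u,N)|\le C/(N+1)$.

Condition on $(U_1,U_2,A_{12})$. Then $N_1-A_{12}$ is $\mathrm{Bin}(n-2,\rho_ng(U_1))$, so $\bar R(U_1,N_1)$ has conditional second moment $O(D^{-2})$. The pairs $(A_{1j},A_{2j})$, $j\ge3$, are conditionally i.i.d.

If $\rho_n\sup G\le1/2$, the correlation $\varrho$ within each pair is $O(\rho_n)$. Expand a function of $(A_{1j})_j$ and a function of $(A_{2j})_j$ in products of standardized coordinates. Products over different index sets are orthogonal, and products over the same set $E$ have covariance $\varrho^{|E|}$. The two functions therefore have correlation at most $|\varrho|$ in absolute value. If $\rho_n\sup G>1/2$, a bound of $C\rho_n$ on their correlation is trivial. In either case, the conditional covariance of the first two summands is $O(\rho_n/D^2)$.

Their conditional means are $O(1/D)$ and depend only on $(U_1,A_{12})$ and $(U_2,A_{12})$, respectively. They agree with two independent variables outside $\{A_{12}=1\}$, an event of probability $O(\rho_n)$. So their covariance is also $O(\rho_n/D^2)$. Altogether,

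$$
\operatorname{Var}\bar R_n\le\frac C{nD^2}+\frac{C\rho_n}{D^2}=O\Big(\frac1{nD}\Big).\qquad∎
$$

**Lemma B.5 (Mixed normal limits).** Take finitely many pairs $(t,c)$, where $t\in\mathbb R$ and

$$
c_i=\alpha_0(U_i)+\alpha_1(U_i)\zeta_i+\{\alpha_2(U_i)+\alpha_3(U_i)\zeta_i\}e_i
$$

for bounded measurable $\alpha_0,\dots,\alpha_3$. Let the vector $\Lambda_n$ and the matrix $\mathcal J_n$ have respective entries

$$
n^{-1/2}\sum_i\Big\{t\phi(U_i)+\frac{Z_i}vc_i\varepsilon_i\Big\},\qquad
tt'\sigma_\phi^2+\frac1{nv^2}\sum_iZ_i^2\sigma_{W_i}^2(U_i)c_ic_i'.
$$

Then $\mathbb Ec_i^4\le C$ and $(\Lambda_n,\mathcal J_n)\leadsto(\Lambda,\mathcal J)$. Here $\Lambda\mid\zeta\sim\mathcal N(0,\mathcal J)$, and $\mathcal J$ has entries

$$
tt'\sigma_\phi^2+\int\sigma^2\big\{(\alpha_0+\alpha_1\zeta)(\alpha_0'+\alpha_1'\zeta)+a(\alpha_2+\alpha_3\zeta)(\alpha_2'+\alpha_3'\zeta)\big\}\,d\nu.
$$

*Proof.* **Idiosyncratic part.** Condition on all types and treatments. Each $e_i$ is a sum of independent centered variables and has bounded fourth moment. Its variance is

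$$
\frac1{nvg(U_i)}\sum_{j\ne i}G(U_i,U_j)(1-P_{ij})Z_j^2=a(U_i)+o_P(1),
$$

uniformly in $i$ by Hoeffding's inequality. Since also $\mathbb E\zeta_i^4\le C$, we get $\mathbb Ec_i^4\le C$.

The variables $e_i$ and $e_j$ share only the edge $A_{ij}$. The conditional covariance of $e_i^k$ and $e_j^k$ is therefore $O(\rho_n/D^k)=O(1/n)$ for $k=1,2$. So the conditional covariance matrix of $(e_i^k)_i$ has bounded operator norm.

Consider an average $n^{-1}\sum_i\alpha(U_i,W_i)\zeta_i^je_i^k$ with $\alpha$ bounded and $j\le2$. By Chebyshev's inequality, we may replace $e_i^k$ by zero when $k=1$, and by $a(U_i)$ when $k=2$, at a cost of $o_P(1)$.

**Shared part.** Let $\Phi_n=n^{-1/2}\sum_i\phi(U_i)$ and $\Gamma_{n,k}=(nv)^{-1/2}\sum_j\psi_k(U_j)Z_j$. By the central limit theorem, $(\Phi_n,\Gamma_{n,1},\dots,\Gamma_{n,r})$ converges to independent centered normal variables with variances $\sigma_\phi^2,1,\dots,1$. Put

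$$
\zeta_i^{(r)}=\sqrt{\rho_n/g(U_i)}\sum_{k\le r}\lambda_k\psi_k(U_i)\Gamma_{n,k}.
$$

Then $\mathbb E(\zeta_i-\zeta_i^{(r)})^2\le C\|G-G_r\|_{L^2}^2+C_r/n$.

For fixed $r$, the average $n^{-1}\sum_i\alpha(U_i,W_i)(\zeta_i^{(r)})^j$ is a polynomial in the $\Gamma_{n,k}$ whose coefficients obey the law of large numbers. Letting $n\to\infty$ and then $r\to\infty$ gives

$$
\frac1n\sum_i\alpha(U_i,W_i)\zeta_i^j\leadsto\int\sum_w\pi_w\alpha(u,w)\,\zeta(u)^j\,d\nu(u),\qquad j\le2.
$$

The convergence is joint over finitely many such averages and $\Phi_n$. Since $\sum_w\pi_w(w-\pi)^2\sigma_w^2/v^2=\sigma^2$, we obtain $(\Phi_n,\mathcal J_n)\leadsto(\Phi,\mathcal J)$, with $\Phi\sim\mathcal N(0,\sigma_\phi^2)$ independent of $\zeta$.

**Noise.** Given $\mathcal G$, the $\varepsilon_i$ are independent, centered and bounded. The fourth-moment bound gives $n^{-3/2}\sum_i|c_i|^3=o_P(1)$. By Lyapunov's argument, the conditional characteristic function of the noise part of $\Lambda_n$ differs by $o_P(1)$ from that of a centered normal vector with the same conditional covariance. Since $\Phi_n$ and $\mathcal J_n$ are $\mathcal G$-measurable, the joint limit follows. ∎

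**Lemma B.6 (Local alternatives).** Let Assumption 3.5 hold, and let $h\in\mathcal H$.

**a.** The law $\mathbb P_{n,h}$ is generated by i.i.d. response functions that satisfy Assumption 2.1d, with a constant that may depend on $h$ but not on $n$.

**b.** $\sqrt n(\tau_{n,h}-\tau_n)\to\dot\tau(h)$.

**c.** In the larger experiment that also reveals the types and the realized $\tilde\xi_i$,

$$
\log\frac{d\mathbb P_{n,h}}{d\mathbb P_{n,0}}=\Lambda_n(h)-\frac12\mathcal J_n(h)+o_P(1).
$$

Here $\Lambda_n(h)$ and $\mathcal J_n(h)$ are as in Lemma B.5, with $c_i=\ell(U_i)+b(U_i)(\zeta_i+e_i)$. The limit of $\mathcal J_n(h)$ is $J(h)$ in (13), and $\mathbb P_{n,h}$ is contiguous to $\mathbb P_{n,0}$.

*Proof.* **Part a.** The density (7) lies in $[1/2,3/2]$. Let $\Psi_{u,w,s}$ be the map of the unit cube given by its successive conditional distribution functions. If $\xi$ is uniform, then $\Psi_{u,w,s}^{-1}(\xi)$ has density (7). Define

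$$
f_{i,h}(w,s)=F\big(U_i,w,s,\Psi_{U_i,w,s}^{-1}(\xi_i)\big).
$$

If $b=0$, the map does not depend on $s$, so the original constant $L$ applies.

Otherwise, $\Psi$ has bounded continuous derivatives up to order three in $(s,\xi)$, uniformly in $n,u,w$. Its Jacobian in $\xi$ is triangular, with diagonal entries in $[1/3,3]$. The implicit function theorem and the chain rule then bound the first three derivatives of $f_{i,h}(w,\cdot)$.

**Part b.** The perturbed conditional mean is $m+\eta_{n,h}\varsigma$, where

$$
\varsigma(u,w,s)=\operatorname{Cov}\{f_1(w,s),f_1(w,\pi)\mid U_1=u\}=\sigma_w^2(u)+O(|s-\pi|).
$$

For large $n$, the contribution of $m$ to $\tau_{n,h}$ is $\tau+t\sigma_\phi^2/\sqrt n+\mathbb E_{n,h}\bar R_n$. The likelihood ratio of the types has second moment $(1+t^2\sigma_\phi^2/n)^n\le C$. By Cauchy–Schwarz and Lemma B.4,

$$
\mathbb E_{n,h}\bar R_n=\tau_n-\tau+O((nD)^{-1/2}).
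$$

For the contribution of $\eta_{n,h}\varsigma$, use $|\chi(x)-x|\le Cx^2$ and $\mathbb E_{n,h}\Delta_1^2\le C/D$. Removing $\chi$ costs $O(1/n)$, and replacing $\varsigma$ by $\sigma_w^2$ costs $O((nD)^{-1/2})$. The term containing $b$ then has mean zero. What remains is $n^{-1/2}\int\sigma^2\ell\,d\nu+O(1/n)$.

**Part c.** Under $\mathbb P_{n,0}$, the likelihood ratio for large $n$ is

$$
\prod_i\{1+t\phi(U_i)/\sqrt n\}(1+\eta_i\varepsilon_i),\qquad\eta_i=\eta_{n,h}(U_i,W_i,S_i).
$$

When no unit is isolated, $\eta_i=\chi\{Z_i\tilde c_i/(v\sqrt n)\}$, where

$$
\tilde c_i=\ell(U_i)+b(U_i)\frac{Dg(U_i)}{N_i}(\zeta_i+e_i).
$$

Lemmas B.1 and B.5 give $\|\tilde c-c\|^2=o_P(n)$ and $\max_i|\tilde c_i|=o_P(\sqrt n)$. Hence, with probability tending to one, $\chi$ acts as the identity for every $i$. Moreover, $\max_i|\eta_i|=o_P(1)$ and $\sum_i\eta_i^2=O_P(1)$.

Expand the logarithms to second order. Given $\mathcal G$, the sum $\sum_i\eta_i^2\{\varepsilon_i^2-\sigma_{W_i}^2(U_i)\}$ is centered, with variance at most $C\sum_i\eta_i^4=o_P(1)$. Replacing $\tilde c$ by $c$ changes the linear and quadratic terms by $o_P(1)$. This gives the expansion.

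By Lemma B.5, the limiting likelihood ratio has conditional mean one given $\zeta$. Le Cam's first lemma yields contiguity. ∎
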